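# The Mijatović–Urusov martingale criteria from one entropy identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mijatović and Urusov characterised when the stochastic exponential $Z=\mathcal E(\int b(Y)\,dW)$ of a one-dimensional diffusion $Y$ is a martingale, and when it is a uniformly integrable martingale. We give a short proof of both criteria under the original hypotheses. It rests on the identity $E[Z_\tau\log Z_\tau]=E[Z_\tau\,g(Y_\tau)]$, where $g$ is an explicit function whose boundary values are the integrals in the criteria. Stopping when $g(Y)$ is still bounded gives sufficiency. Stopping when $Z$ is still bounded gives necessity.

## 1. Introduction

### 1.1. The theorem

Let $J=(l,r)$ with $-\infty\le l<r\le\infty$. Let $\mu,\sigma,b:J\to\mathbb R$ be Borel functions such that
$$
\sigma\neq0\ \text{ on } J,\qquad \frac1{\sigma^2},\ \frac{\mu}{\sigma^2},\ \frac{b^2}{\sigma^2}\in L^1_{\rm loc}(J).
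$$
On an arbitrary filtered probability space carrying a Brownian motion $W$, let $Y$ solve
$$
dY_t=\mu(Y_t)\,dt+\sigma(Y_t)\,dW_t,\qquad Y_0=x_0\in J,
$$
up to its exit time $\zeta$ from $J$. On $\{\zeta<\infty\}$, the process converges to an endpoint and stays there. Put
$$
Z_t=\exp\Big(\int_0^{t\wedge\zeta}b(Y_u)\,dW_u-\frac12\int_0^{t\wedge\zeta}b^2(Y_u)\,du\Big),
$$
with $Z_t=0$ for $t\ge\zeta$ on $\{\int_0^\zeta b^2(Y_u)\,du=\infty\}$. Define
$$
\rho(x)=\exp\Big(-\int_{x_0}^x\frac{2\mu}{\sigma^2}\Big),\qquad
\tilde\rho(x)=\rho(x)\exp\Big(-\int_{x_0}^x\frac{2b}{\sigma}\Big),
$$
$$
s(x)=\int_{x_0}^x\rho,\qquad \tilde s(x)=\int_{x_0}^x\tilde\rho,\qquad
\tilde v(x)=\int_{x_0}^x\frac{\tilde s(x)-\tilde s(y)}{\tilde\rho(y)\sigma^2(y)}\,dy .
$$
Values at $l$ and $r$ are understood as limits. Taking $x_0$ as the base point affects none of the conditions below.

An endpoint $e\in\{l,r\}$ is called **good** if
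$$
|\tilde s(e)|<\infty\quad\text{and}\quad \frac{|\tilde s(e)-\tilde s|\,b^2}{\tilde\rho\,\sigma^2}\ \text{ is integrable near } e. \tag{1}
$$
We prove in Section 5 that this is equivalent to the other form used in [14]:
$$
|s(e)|<\infty\quad\text{and}\quad \frac{|s(e)-s|\,b^2}{\rho\,\sigma^2}\ \text{ is integrable near } e. \tag{2}
$$

**Theorem** (Mijatović and Urusov [14]).

**(I)** *$Z$ is a martingale if and only if every endpoint $e$ with $\tilde v(e)<\infty$ is good.*

**(II)** *$Z$ is a uniformly integrable martingale if and only if at least one of the following holds:*

- (A) *$b=0$ Lebesgue-a.e.;*
- (B) *$r$ is good and $\tilde s(l)=-\infty$;*
- (C) *$l$ is good and $\tilde s(r)=\infty$;*
- (D) *$l$ and $r$ are good.*

**(III)** *For each fixed $T\in(0,\infty)$, the condition in (I) is necessary and sufficient for $Z$ to be a martingale on $[0,T]$.*

Parts (I) and (II) are Theorems 2.1 and 2.3 of [14], and (III) is the remark after Theorem 2.1. By Feller's test, $\tilde v(e)<\infty$ means that the auxiliary diffusion $\tilde Y$, with drift $\mu+b\sigma$ and diffusion coefficient $\sigma$, exits at $e$ with positive probability. Our proof does not use this interpretation, and Section 7 recovers it.

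### 1.2. Earlier proofs

The proof in [14] passes to path space. Using predictable representation and Girsanov's theorem, it identifies $Z$ as the density of the absolutely continuous part of the law of $\tilde Y$ with respect to the law of $Y$. It then applies the Cherny–Urusov theorem on separating times [5].

The simplest alternative I know is that of Bernard, Cui and McLeish [2], which avoids separating times. It has two substantial inputs.

1. A Föllmer-type measure $\tilde P$, taken from Carr, Fisher and Ruf [4]. It reduces $EZ_T=1$ to the $\tilde P$-a.s. finiteness of $\int_0^{T\wedge\zeta}b^2(Y_u)\,du$. See also Ruf [17].
2. A zero–one law with an integral test for such functionals. Engelbert and Tittel [10] prove it with the Ray–Knight theorem and Jeulin's lemma. Mijatović and Urusov [15] use either the Ray–Knight theorem or Williams' time reversal. Under additional hypotheses it follows by a time change [12, 8].

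Related work includes the change-of-drift characterisation of Desmettre, Leobacher and Rogers [9], separating times for general diffusions [7], and multidimensional criteria [6, 1].

### 1.3. What is new

The theorem is that of [14]. The contribution here is a proof that needs neither separating times nor either of the two inputs above. It also does not use uniqueness in law, the Markov property, a time change, or the existence of $\tilde Y$. The only change of measure is $dQ=Z_T\,dP$, made when $EZ_T=1$ is already assumed.

Several ingredients are classical. Bounding $E[Z\log Z]$ is a known way to prove that $Z$ is a martingale; see for example Klebaner and Liptser [13]. Applying Itô's formula to $\tilde s$ and $\tilde v$ goes back to the standard treatment of Feller's test [11, §5.5], and Lemma 2 is a Lyapunov argument in the style of Khasminskii. What is new, to my knowledge, is that one exact entropy identity yields both directions of both criteria.

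Sections 2–4 prove (I) and (II). Section 5 proves the equivalence of (1) and (2) by calculus; [14] quotes it from [5]. Section 6 proves (III).

### 1.4. Standard facts used

Besides optional stopping and the usual convergence theorems, we use the following.

- **Itô's formula** holds for $f\in C^1$ with $f'$ locally absolutely continuous, with any Borel version of $f''$. This is the Itô–Tanaka formula combined with the occupation times formula [16, Ch. VI, §1].
- **De la Vallée-Poussin's criterion.** Positive random variables $\xi_n$ with $\sup_nE[\xi_n\log\xi_n]<\infty$ are uniformly integrable.

We also recall why $Z$ is well defined. The occupation times formula gives $A_t:=\int_0^tb^2(Y_u)\,du<\infty$ for $t<\zeta$. As $t\uparrow\zeta$, the local martingale $M_t=\int_0^t b(Y_u)\,dW_u$ converges on $\{A_\zeta<\infty\}$, while $M_t/A_t\to0$ on $\{A_\zeta=\infty\}$ [16, Ch. V, §1]. So $Z$ is finite and continuous on $[0,\infty]$, positive on $[0,\zeta)$, and constant after $\zeta$.

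By localisation and Fatou's lemma, $Z$ is a supermartingale on $[0,\infty]$. Hence it is a martingale on $[0,T]$ if and only if $EZ_T=1$. It is a uniformly integrable martingale if and only if $EZ_\infty=1$. In particular, we may assume that the filtration satisfies the usual conditions.

## 2. The entropy identity

Define
$$
g(x)=\int_{x_0}^x\frac{\tilde s(x)-\tilde s(y)}{\tilde\rho(y)\sigma^2(y)}\,b^2(y)\,dy .
$$
Then
$$
\frac{\tilde v'(x)}{\tilde\rho(x)}=\int_{x_0}^x\frac1{\tilde\rho\sigma^2},\qquad
\frac{g'(x)}{\tilde\rho(x)}=\int_{x_0}^x\frac{b^2}{\tilde\rho\sigma^2}. \tag{3}
$$
Thus $\tilde v$ and $g$ vanish at $x_0$, are nonincreasing to its left, and are nondecreasing to its right. Moreover $g\circ\tilde s^{-1}$ is convex and $\tilde v\circ\tilde s^{-1}$ is strictly convex. It follows that
$$
\tilde v(e)<\infty\ \Longrightarrow\ |\tilde s(e)|<\infty, \tag{4}
$$
because a strictly convex function grows at least linearly far from its minimum. Monotone convergence in the definition of $g$ gives
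$$
e\text{ is good}\iff |\tilde s(e)|<\infty\ \text{ and }\ g(e)<\infty . \tag{5}
$$

Choose $l_n\downarrow l$ and $r_n\uparrow r$ in $J$ with $l_1<x_0<r_1$, and put
$$
\tau_n=n\wedge\inf\{t: Y_t\notin(l_n,r_n)\text{ or }Z_t\ge n\}.
$$
Then $\tau_n<\zeta$ and $\tau_n\uparrow\zeta$. Call a stopping time $\tau$ **local** if $\tau\le\tau_n$ for some $n$.

**Lemma 1.** *Every local stopping time $\tau$ satisfies*
$$
EZ_\tau=1,\qquad E[Z_\tau\,\tilde s(Y_\tau)]=0,\qquad E[Z_\tau\,\tilde v(Y_\tau)]=\tfrac12E[Z_\tau\,\tau], \tag{6}
$$
*and*
$$
E[Z_\tau\log Z_\tau]=E[Z_\tau\,g(Y_\tau)]. \tag{7}
$$

*Proof.* Let
$$
Lf=\tfrac12\sigma^2f''+(\mu+b\sigma)f'=\tfrac12\sigma^2\tilde\rho\,(f'/\tilde\rho)'.
$$
By (3), with suitable versions of the second derivatives,
$$
L\tilde s=0,\qquad L\tilde v=\tfrac12,\qquad Lg=\tfrac12b^2 .
$$
On $[0,\zeta)$ write $d\tilde W=dW-b(Y)\,dt$. For $f\in\{\tilde s,\tilde v,g\}$, Itô's formula and the definition of $Z$ give
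$$
df(Y)=(\sigma f')(Y)\,d\tilde W+Lf(Y)\,dt,\qquad d\log Z=b(Y)\,d\tilde W+\tfrac12b^2(Y)\,dt .
$$
So each of the four processes
$$
N_t=1,\qquad N_t=\tilde s(Y_t),\qquad N_t=\tilde v(Y_t)-t/2,\qquad N_t=g(Y_t)-\log Z_t
$$
satisfies $dN=\Gamma\,d\tilde W$ for some integrand $\Gamma$. Since $dZ=Zb(Y)\,dW$, the product rule gives
$$
d(ZN)=N\,dZ+Z\Gamma\,d\tilde W+Z\Gamma\, b(Y)\,dt=N\,dZ+Z\Gamma\,dW .
$$
Thus $ZN$ stopped at $\tau_n$ is a local martingale. It is bounded, because $z\log z$ is bounded on $(0,n]$. Optional stopping gives $E[Z_\tau N_\tau]=N_0$. ∎

## 3. Sufficiency

**Lemma 2.** *Let $T\in(0,\infty]$ and $C<\infty$. Let $V:J\to[0,\infty)$ be continuous, and suppose that*

1. *at each endpoint $e$, either $g(e)<\infty$ or $V(x)\to\infty$ as $x\to e$;*
2. *$E[Z_\tau V(Y_\tau)]\le C$ for every local $\tau\le T$.*

*Then $EZ_T=1$.*

*Proof.* Fix $K>V(x_0)$ and let $\theta=T\wedge\inf\{t<\zeta:V(Y_t)\ge K\}$. By the first hypothesis, $g$ is bounded on $\{V\le K\}$. So (7) gives
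$$
\sup_nE[Z_{\theta\wedge\tau_n}\log Z_{\theta\wedge\tau_n}]\le\sup_{\{V\le K\}}g<\infty .
$$
The variables $Z_{\theta\wedge\tau_n}$ are therefore uniformly integrable. They have mean one and converge to $Z_\theta$, so $EZ_\theta=1$.

On $\{\theta<T\}$ we have $\theta<\zeta$ and $V(Y_\theta)=K$. The second hypothesis at $\theta\wedge\tau_n$ and Fatou's lemma give $K\,E[Z_\theta;\theta<T]\le C$. Hence
$$
1\ge EZ_T\ge E[Z_\theta;\theta=T]\ge1-C/K .
$$
Let $K\to\infty$. ∎

**Sufficiency in (I), (II) and (III).** Apply Lemma 2 with the following choices. In each row, the first hypothesis follows from the assumed condition and (5), or from $g=0$ in case (A). The second follows from (6).

| Assumed condition | $T$ | $V$ | $C$ |
|---|---|---|---|
| the condition in (I) | any finite $T$ | $\tilde v$ | $T/2$ |
| (A) or (D) | $\infty$ | $0$ | $0$ |
| (B) | $\infty$ | $\tilde s(r)-\tilde s$ | $\tilde s(r)$ |
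| (C) | $\infty$ | $\tilde s-\tilde s(l)$ | $-\tilde s(l)$ |

This proves all the sufficiency statements. ∎

## 4. Necessity

Let $T\in(0,\infty]$ and assume $EZ_T=1$. Define the probability measure $dQ=Z_T\,dP$. Since $Z$ is a martingale on $[0,T]$, we have $E_Q\xi=E[Z_\tau\xi]$ for every stopping time $\tau\le T$ and every bounded $\mathcal F_\tau$-measurable $\xi$.

For $y\in J$ let $H_y=\inf\{t:Y_t=y\}$. If $H_y$ is finite, then $H_y<\zeta$. We state the estimates for the endpoint $r$; their mirror images hold at $l$.

**Lemma 3.** *If $Q(H_y<T)\ge p>0$ for all $y\in(x_0,r)$, then $g(r)<\infty$.*

*Proof.* The paths of $Z$ are bounded $P$-a.s., hence $Q$-a.s. Choose $K>1$ so large that $R=\inf\{t:Z_t\ge K\}$ satisfies $Q(R<\infty)\le p/2$. Apply (7) to $\tau=H_y\wedge R\wedge T\wedge\tau_n$. Since $g\ge0$ and $Z_\tau\le K$,
$$
g(y)\,Q(H_y<R\wedge T\wedge\tau_n)\le E_Q\,g(Y_\tau)=E[Z_\tau\log Z_\tau]\le\log K .
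$$
Letting $n\to\infty$ gives $g(y)\le(2/p)\log K$ for all $y\in(x_0,r)$. ∎

It remains to bound the hitting probabilities from below. For $l<a<x_0<y<r$, put $\kappa=H_a\wedge H_y\wedge T$. Then
$$
\tilde s(Y_{t\wedge\kappa})\quad\text{and}\quad \tilde v(Y_{t\wedge\kappa})-\tfrac12(t\wedge\kappa)\quad\text{are $Q$-martingales starting at }0. \tag{8}
$$
Indeed, let $\tau$ be a bounded stopping time. Apply (6) at $\tau\wedge\kappa\wedge\tau_n$ and let $n\to\infty$. Since $\kappa\le\zeta$, bounded convergence shows that both processes have $Q$-mean zero at $\tau$. This proves (8).

**Lemma 4.** *With the convention $1/\infty=0$,*
$$
Q(H_y<T)\ \ge\ \frac{|\tilde s(a)|}{|\tilde s(a)|+\tilde s(y)}-\frac{2\max\{\tilde v(a),\tilde v(y)\}}{T}. \tag{9}
$$

*Proof.* The second martingale in (8) gives $E_Q\kappa\le2\max\{\tilde v(a),\tilde v(y)\}$. So $\kappa$ is $Q$-a.s. finite, and $Q(\kappa=T)$ is at most the second fraction in (9). By the first martingale, the variable
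$$
\frac{\tilde s(Y_\kappa)-\tilde s(a)}{\tilde s(y)-\tilde s(a)}\in[0,1]
$$
has $Q$-mean equal to the first fraction in (9). This variable vanishes unless $H_y<T$ or $\kappa=T$. ∎

**Necessity in (I).** Suppose that $Z$ is a martingale and $\tilde v(r)<\infty$. By (4), $\tilde s(r)<\infty$. Fix $a$. For a sufficiently large finite $T$, the right side of (9) is bounded below by a positive constant, uniformly in $y$. Lemma 3 gives $g(r)<\infty$, so $r$ is good by (5). The same argument applies at $l$. ∎

**Necessity in (II).** Suppose that $EZ_\infty=1$, and take $T=\infty$.

If $\tilde s(r)<\infty$, then (9) with a fixed $a$, Lemma 3 and (5) show that $r$ is good. Likewise, $l$ is good if $\tilde s(l)>-\infty$. So (B), (C) or (D) holds unless $\tilde s(l)=-\infty$ and $\tilde s(r)=\infty$.

In that remaining case, letting $a\downarrow l$ in (9) gives $Q(H_y<\infty)=1$. By Lemma 3, $g(r)<\infty$, and symmetrically $g(l)<\infty$. Then $g\circ\tilde s^{-1}$ is a bounded convex function on $\mathbb R$, so it is constant. By (3), $b=0$ a.e., which is (A). ∎

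This completes the proof of (I) and (II).

## 5. The two forms of goodness

**Lemma 5.** *Conditions (1) and (2) are equivalent. When they hold, the ratio of $|\tilde s(e)-\tilde s|/\tilde\rho$ to $|s(e)-s|/\rho$ is bounded away from $0$ and $\infty$ near $e$.*

*Proof.* By symmetry take $e=r$. Assume (2), and put
$$
u=s(r)-s,\qquad \beta=b/\sigma,\qquad I=\int_{x_0}^r\frac{u\beta^2}{\rho}<\infty .
$$
We have $2|\beta|\le\frac{\rho}{2u}+\frac{2u\beta^2}{\rho}$ and $u'=-\rho$. So for $x_0\le x\le y<r$,
$$
\frac{\tilde\rho(y)}{\tilde\rho(x)}=\frac{\rho(y)}{\rho(x)}\exp\Big(-\int_x^y2\beta\Big)\le e^{2I}\,\frac{\rho(y)}{\rho(x)}\sqrt{\frac{u(x)}{u(y)}} .
$$
Integrate over $y\in(x,r)$, using $\int_x^r\rho\,u^{-1/2}=2\sqrt{u(x)}$. This gives
$$
\frac{\tilde s(r)-\tilde s(x)}{\tilde\rho(x)}\le2e^{2I}\,\frac{s(r)-s(x)}{\rho(x)},
$$
which implies (1). For the converse and the reverse bound, exchange $\rho$ with $\tilde\rho$ and replace $\beta$ by $-\beta$. ∎

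## 6. A fixed horizon

For (I) we could choose $T$ large. For (III) we need a hitting bound for a prescribed $T$. Bruggeman and Ruf [3] showed, using the strong Markov property, that a regular diffusion hits each interior point arbitrarily fast with positive probability. We need a bound that is uniform up to the endpoint. We obtain it from (8) with an embedded random walk whose time allowances telescope.

**Lemma 6.** *Let $0<T<\infty$, $EZ_T=1$ and $\tilde v(r)<\infty$. Then there is an integer $m$ such that $Q(H_y<T)\ge4^{-m}$ for all $y\in(x_0,r)$.*

*Proof.* Fix $a\in(l,x_0)$. By (4), $\tilde s(r)<\infty$. The strictly convex function $\phi=\tilde v\circ\tilde s^{-1}$ extends continuously to the compact interval $[\tilde s(a),\tilde s(r)]$. Choose $m$ such that $\tilde s(r)/m<|\tilde s(a)|$ and, on this interval,
$$
|x-x'|\le\tilde s(r)/m\ \Longrightarrow\ |\phi(x)-\phi(x')|<T/8 .
$$
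Now fix $y\in(x_0,r)$. Put $h=\tilde s(y)/m$ and
$$
d_k=\phi((k+1)h)-2\phi(kh)+\phi((k-1)h)>0,\qquad 0\le k<m .
$$
These second differences telescope:
$$
\sum_{k=0}^{m-1}d_k=\big[\phi(mh)-\phi((m-1)h)\big]-\big[\phi(0)-\phi(-h)\big]<T/4 .
$$
Let $X_t=\tilde s(Y_{t\wedge\kappa})$, with $\kappa$ as in (8). Define $\eta_0=0$ and
$$
\eta_{k+1}=(\eta_k+4d_k)\wedge\inf\{t\ge\eta_k:|X_t-X_{\eta_k}|=h\}.
$$
Then $\eta_m<T$. Let
$$
G_k=\{X_{\eta_j}=jh\text{ for all }j\le k\}\in\mathcal F_{\eta_k}.
$$
We have $Q(G_0)=1$ and $G_m\subset\{H_y<T\}$. So it suffices to show inductively that $Q(G_{k+1}\mid G_k)\ge1/4$ for $k<m$.

Write $Q_k=Q(\,\cdot\mid G_k)$, with expectation $E_k$, and set
$$
\xi=(X_{\eta_{k+1}}-X_{\eta_k})/h\in[-1,1],\qquad \Delta=\eta_{k+1}-\eta_k .
$$
On $G_k$ we have $\tilde s(a)<-h<X_t<mh=\tilde s(y)$ for all $t<\eta_{k+1}$. Hence $\eta_{k+1}\le\kappa$ on $G_k$. Optional stopping in (8) gives $E_k\xi=0$ and
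$$
E_k\Delta=2E_k\big[\phi(kh+\xi h)-\phi(kh)\big]\le d_k .
$$
The last step uses $E_k\xi=0$ and the convexity bound
$$
\phi(kh+\xi h)\le\tfrac{1+\xi}2\,\phi((k+1)h)+\tfrac{1-\xi}2\,\phi((k-1)h).
$$
Markov's inequality now yields
$$
Q_k(|\xi|<1)\le Q_k(\Delta=4d_k)\le\tfrac14,\qquad Q_k(\xi=-1)\le\tfrac12E_k[1-\xi]=\tfrac12 .
$$
Therefore $Q_k(G_{k+1})=Q_k(\xi=1)\ge1/4$. ∎

**Necessity in (III).** Suppose that $EZ_T=1$ and $\tilde v(r)<\infty$. Lemmas 6 and 3 give $g(r)<\infty$, so $r$ is good by (4) and (5). The same argument applies at $l$. This completes the proof of the theorem. ∎

## 7. Three by-products

**Feller's test.** Apply the preceding estimates to $\tilde Y$, with $(\mu+b\sigma,0)$ in place of $(\mu,b)$. Then $\tilde s$ and $\tilde v$ are unchanged, $Z\equiv1$, and $Q$ is the underlying probability measure.

From (6) we get $\tilde v(y)\,Q(H_y<T)\le T/2$. So $\tilde Y$ does not exit at $r$ if $\tilde v(r)=\infty$. If $\tilde v(r)<\infty$, then for large $T$, (9) bounds $Q(H_y<T)$ away from zero as $y\uparrow r$. These events decrease in $y$, and $\tilde Y$ exits at $r$ on their intersection. Thus the probabilistic wording of (I) in [14] needs no further input.

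**The case where $Y$ does not exit** [14, Corollary 2.2]. Define $v$ like $\tilde v$, with $s,\rho$ in place of $\tilde s,\tilde\rho$. By Lemma 5 and monotone convergence, $v(e)<\infty$ and $\tilde v(e)<\infty$ are equivalent at a good endpoint. If $Y$ does not exit $J$, then $v(l)=v(r)=\infty$, so no endpoint with $\tilde v(e)<\infty$ is good. By (I), $Z$ is then a martingale if and only if $\tilde Y$ does not exit $J$.

**Correlated noise.** As in [2], let $Z=\mathcal E(\int b(Y)\,dB)$, where $B$ is a Brownian motion with $d\langle B,W\rangle=\gamma\,dt$ and $\gamma\in[-1,1]$. Replace the drift $\mu+b\sigma$ by $\mu+\gamma b\sigma$ in the definitions of $\tilde\rho$ and $L$, and keep the factor $b^2$ in (1) and in $g$. Each process $N$ in Lemma 1 now satisfies
$$
dN=\Gamma_1\,(dW-\gamma b(Y)\,dt)+\Gamma_2\,(dB-b(Y)\,dt)
$$
for some integrands $\Gamma_1,\Gamma_2$, so $ZN$ again has no drift. Hence (6) and (7) hold, and the proofs of (I)–(III) apply unchanged.

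## References

1. E. Bayraktar and H. Xing, *Necessary and sufficient conditions for the martingale property of stochastic exponentials driven by multi-dimensional diffusions*, arXiv:2611.07083 (2026).
2. C. Bernard, Z. Cui and D. McLeish, *On the martingale property in stochastic volatility models based on time-homogeneous diffusions*, Math. Finance 27 (2017); arXiv:1310.0092.
3. C. Bruggeman and J. Ruf, *A one-dimensional diffusion hits points fast*, Electron. Commun. Probab. 21 (2016), no. 22.
4. P. Carr, T. Fisher and J. Ruf, *On the hedging of options on exploding exchange rates*, Finance Stoch. 18 (2014), 115–144.
5. A. Cherny and M. Urusov, *On the absolute continuity and singularity of measures on filtered spaces: separating times*, in: From Stochastic Calculus to Mathematical Finance, Springer, 2006, 125–168.
6. D. Criens, *On absolute continuity and singularity of multidimensional diffusions*, Electron. J. Probab. 26 (2021), no. 12.
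7. D. Criens and M. Urusov, *Separating times for one-dimensional general diffusions*, arXiv:2211.06042.
8. Z. Cui, *A new proof of an Engelbert–Schmidt type zero–one law for time-homogeneous diffusions*, Statist. Probab. Lett. 89 (2014), 118–123.
9. S. Desmettre, G. Leobacher and L. C. G. Rogers, *Change of drift in one-dimensional diffusions*, Finance Stoch. 25 (2021); arXiv:1910.11904.
10. H.-J. Engelbert and G. Tittel, *Integral functionals of strong Markov continuous local martingales*, in: Stochastic Processes and Related Topics, Taylor & Francis, 2002.
11. I. Karatzas and S. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.
12. D. Khoshnevisan, P. Salminen and M. Yor, *A note on a.s. finiteness of perpetual integral functionals of diffusions*, Electron. Commun. Probab. 11 (2006); arXiv:math/0511336.
13. F. Klebaner and R. Liptser, *When a stochastic exponential is a true martingale. Extension of a method of Beneš*, arXiv:1112.0430.
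14. A. Mijatović and M. Urusov, *On the martingale property of certain local martingales*, Probab. Theory Related Fields 152 (2012), 1–30; arXiv:0905.3701.
15. A. Mijatović and M. Urusov, *Convergence of integral functionals of one-dimensional diffusions*, Electron. Commun. Probab. 17 (2012), no. 61.
16. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
17. J. Ruf, *The martingale property in the context of stochastic differential equations*, Electron. Commun. Probab. 20 (2015).
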